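# Fluctuations for non-Hermitian dynamics with arbitrary initial condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantitative Gaussian approximation, jointly in space and time, for the log-determinant of Brownian motion on $N\times N$ complex matrices. The starting matrix is arbitrary, and both the covariance and the error are explicit functions of it. In the bulk, the mesoscopic limit is the parabolic log-correlated field that Bourgade, Cipolloni and Huang found for i.i.d. initial data, which confirms their prediction of universality. At regular edge points we obtain a second universal field, with ballistic scaling. Both limits hold down to the eigenvalue spacing, up to logarithms. The proof rests on an exact formula for the expected inverse of a shifted Ginibre matrix.

## 1. Introduction

### 1.1. Logarithmic correlations in non-Hermitian spectra

Write $\operatorname{Tr}f(X)$ for the sum of $f$ over the eigenvalues of $X$. Since
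$$\operatorname{Tr}f(X)=\frac1{4\pi}\int\Delta f(z)\log|\det(X-z)|^2\,dz,\tag{1.1}$$
a Gaussian limit for linear statistics is described by a *kernel* $K$, the covariance being
$$\frac1{16\pi^2}\iint\Delta f(z)\,\Delta g(w)\,K\,dz\,dw.\tag{1.2}$$
For the bulk of the Ginibre ensemble, Rider and Virág [2] proved that $K=-\log|z-w|^2$.

Bourgade, Cipolloni and Huang [1] added a time variable. Let
$$X_t=A+N^{-1/2}B_t,\tag{1.3}$$
where $B$ has independent standard complex Brownian entries. Their Ornstein–Uhlenbeck process is $e^{-t/2}X_{e^t-1}$. For $A$ with centered i.i.d. entries and test functions in $H^{2+\epsilon}$, they proved a multi-time central limit theorem, globally and on the scales $N^{-a}$, $a<1/2$, in the bulk. At the edge they indicate a result only for very small $a$ [1, Remark 2.8]. They also predicted that broad classes of deterministic initial data could be treated, and that the bulk singularity of the kernel does not depend on the initial condition.

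### 1.2. Result

We prove these predictions and treat the edge as well. The following is made precise in Theorem 2.3.

**Theorem.** *Let $A$ be deterministic with bounded norm, let $T>0$, and let $r\to0$ with $r\ge N^{-1/2}(\log N)^{C}$. Near a bulk point of $X_T$, on the space scale $r$ and the time scale $r^2$, centered linear statistics converge to a Gaussian field with kernel*
$$K_{\rm bulk}=-\log\big(|z-w|^2+\kappa|t-t'|\big).\tag{1.4}$$
*Only the constant $\kappa$ depends on $A$. Near a regular edge point, on the scale $r$ in both space and time, and in a moving frame where the spectrum is $\{\Re z>0\}$, the kernel is*
$$K_{\rm edge}=-\log\Big(\big(|t-t'|+|\Re z|+|\Re w|\big)^2+(\Im z-\Im w)^2-4(\Re z)_+(\Re w)_+\Big).\tag{1.5}$$

Both limits, and a macroscopic theorem, follow from one inequality valid for every $A$ and $N\ge 3$ (Theorem 2.1). For i.i.d. initial data we strengthen both central limit theorems of [1] at positive times (Corollary 2.7). We say nothing about time zero, which [1] also covers.

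### 1.3. Related literature

The static central limit theorems for i.i.d. matrices are due to Cipolloni, Erdős and Schröder [3, 4]. Later work treats the minor process [5], hyperuniformity [6] and multiplicative chaos [7], always for centered i.i.d. entries. Microscopic time correlations are studied by the replica method in [8].

For deterministic $A$, the spectrum of $X_t$ is described to leading order by the Brown measure of $A+\sqrt t\,\mathfrak c$, with $\mathfrak c$ a free circular element [9, 10]. Outliers are analyzed in [11]. A central limit theorem for $\log\det(X_tX_t^*+\eta^2)$ at fixed $\eta>0$ is proved in [12], but (1.1) requires $\eta=0$. We know of no earlier central limit theorem for non-analytic test functions and general $A$, even at a single time.

## 2. Main results

### 2.1. Multi-time central limit theorems

Let $\langle\cdot\rangle$ be the normalized trace. For a matrix $Y$ and $\eta>0$, or $\eta=0$ if $Y$ is invertible, set
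$$H=(YY^*+\eta^2)^{-1},\quad \tilde H=(Y^*Y+\eta^2)^{-1},\quad R=Y^*H,\quad h=\langle H\rangle,$$
$$\mathcal G=\begin{pmatrix}Y&-\eta\\ \eta&Y^*\end{pmatrix}^{-1}=\begin{pmatrix}R&\eta\tilde H\\-\eta H&R^*\end{pmatrix}.\tag{2.1}$$
We write $H(Y,\eta)$, and so on, when needed. Two such matrices, with blocks $\mathcal G_j^{ab}$, define
$$\mathbf M(\mathcal G_1,\mathcal G_2)=\big(\langle\mathcal G_1^{ab}(\mathcal G_2^{ab})^*\rangle\big)_{a,b=1,2}=\begin{pmatrix}\alpha&\tilde\beta\\ \beta&\bar\alpha\end{pmatrix},$$
where $\alpha=\langle R_1R_2^*\rangle$, $\beta=\eta_1\eta_2\langle H_1H_2\rangle$ and $\tilde\beta=\eta_1\eta_2\langle\tilde H_1\tilde H_2\rangle$.

For $p=(z,t)\in\mathbb C\times(0,\infty)$, let
$$\eta_p=\inf\{\eta>0:\ t\,h(A-z,\eta)\le1\}.$$
A subscript $p$ means evaluation at $(A-z,\eta_p)$. Thus $\eta_p^2\le t$ and $th_p\le1$, with $th_p=1$ if $\eta_p>0$. For $q=(w,t')$, $s=t\wedge t'$ and $\mathbf M=\mathbf M(\mathcal G_p,\mathcal G_q)$, define
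$$D(p,q)=\det(1-s\mathbf M)=|1-s\alpha|^2-s^2\beta\tilde\beta,\qquad K(p,q)=-\log D(p,q).\tag{2.2}$$
The error compares a separation $\delta$ with a microscopic time scale $\varepsilon_p\in[1/N,1]$:
$$\delta(p,q)=1-s\Big(\Re\alpha+\frac{\beta+\tilde\beta}2\Big),\qquad \varepsilon_p=\frac1N\vee\min\Big\{\frac t{N\eta_p^2},\ \frac{t\langle H_p^2\rangle^{1/2}}{\sqrt N}\Big\}.$$
Finally, let $\Phi_p=\log|\det(X_t-z)|^2$ and $\psi(x)=\log(1+x^{1/5})$, and let $W_2$ be the quadratic Wasserstein distance.

**Theorem 2.1 (Quantitative CLT).** *Let $N\ge3$ and let $A$ be any deterministic matrix. Let $\mu$ be a finite real signed measure, compactly supported in $\mathbb C\times(0,\infty)$, such that*
$$\mathcal E(\mu)=(\log N)^3\iint\psi\Big(\frac{\varepsilon_p\vee\varepsilon_q}{\delta(p,q)}\Big)\,d|\mu|(p)\,d|\mu|(q)<\infty .$$
*Then $V=\iint K\,d\mu\,d\mu$ is finite and nonnegative, and $\Phi(\mu)=\int(\Phi_p-\mathbb E\Phi_p)\,d\mu(p)$ satisfies*
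$$|\operatorname{Var}\Phi(\mu)-V|+W_2\big(\Phi(\mu),\mathcal N(0,V)\big)^2\le C\,\mathcal E(\mu),$$
*where $C$ is an absolute constant.*

Fix $a\in(0,1/3)$, as small as desired, and $\Lambda\ge1$. A *test function* is a real compactly supported $f$ with $\Delta f\in L^{1+a}$. This class contains the one in [1]. Put $L_N(f,t)=\operatorname{Tr}f(X_t)-\mathbb E\operatorname{Tr}f(X_t)$.

**Theorem 2.2 (Macroscopic CLT).** *Let $\|A\|\le\Lambda$. Let $f_1,\dots,f_m$ be test functions supported in $\{|z|\le\Lambda\}$, and let $t_j\in[1/\Lambda,\Lambda]$. Assume that for each $j$*
$$\operatorname{Area}\{z\in\operatorname{supp}f_j:\ \|H_{(z,t_j)}\|\ge N^{1-a}\}\le N^{-a}.\tag{2.3}$$
*Let $L=\sum_jL_N(f_j,t_j)$, and let $V$ be the variance given by (1.2) and (2.2). With $\mathsf n=\max_j\|\Delta f_j\|_{L^{1+a}}$,*
$$V\le C\mathsf n^2,\qquad|\operatorname{Var}L-V|+W_2(L,\mathcal N(0,V))^2\le CN^{-c}\mathsf n^2,$$
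*where $C,c>0$ depend only on $a,\Lambda,m$.*

**Theorem 2.3 (Mesoscopic CLT).** *There is $C_0=C_0(a)$ such that the following holds. Let $\|A\|\le\Lambda$, fix $v\in\mathbb C$ and $T>0$, and let $r\to0$ with $r\ge N^{-1/2}(\log N)^{C_0}$.*

*(i) Bulk. Assume $\eta_{(v,T)}\ge1/\Lambda$. With all quantities evaluated at $(v,T)$, put*
$$\pi\varrho=\eta^2\langle H\tilde H\rangle+\frac{|\langle RH\rangle|^2}{\langle H^2\rangle},\qquad \kappa_N=\frac{\eta^2}{\pi\varrho\, T^2},\tag{2.4}$$
*and assume $\kappa_N\to\kappa$. Then the variables $L_N\big(f((\cdot-v)/r),\,T+r^2t\big)$ converge to the centered Gaussian field with kernel (1.4).*

*(ii) Edge. Assume $\|(A-v)^{-1}\|\le\Lambda$ and, at $(A-v,0)$, that $Th=1+o(r)$ and $T^2\langle RH\rangle\to\nu\ne0$. Then the variables $L_N\big(f(\nu(\cdot-v)/r+t),\,T+2rt\big)$ converge to the centered Gaussian field with kernel (1.5).*

*Convergence is in distribution, jointly for finitely many test functions $f$ and times $t\in\mathbb R$.*

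In (2.4), $\varrho$ is the density at $v$ of the Brown measure of $A+\sqrt T\,\mathfrak c$ [10]. The sequence $\kappa_N$ stays in a compact subset of $(0,\infty)$, so it always converges along subsequences.

**Remark 2.4 (The condition (2.3)).** We have $\|H_p\|^{-1}=\eta_p^2+s_{\min}(A-z)^2$, where $s_{\min}$ is the least singular value. So (2.3) holds for large $N$ if $A$ is Hermitian or unitary, and for any $A$ on the set $\{\eta_p\ge c\}$. Since $\eta_p^2\ge t-\|A-z\|^2$, it also holds for every $A$ with $\|A\|\le\Lambda$ at fixed times $t>4\Lambda^2$. No regularity of the spectral boundary is required.

Some condition is necessary. If $A$ is a nilpotent Jordan block and $t<1$, the eigenvalues in $\{|z|^2<1-t\}$ converge to the zeros of a Gaussian analytic function [11], and their linear statistics are not Gaussian.

**Remark 2.5 (Ornstein–Uhlenbeck coordinates).** The proof of Theorem 2.3 allows convergent sequences of times and of test functions with a common support. Hence the results transfer to $e^{-t/2}X_{e^t-1}$. The stationary process is $e^{-t/2}X_{e^t}$ with $A=0$. In its coordinates, for $|z|,|w|<1$ and $\lambda=e^{-|t-t'|/2}$,
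$$D=|1-\lambda z\bar w|^2-\lambda^2(1-|z|^2)(1-|w|^2),$$
which gives the kernel of [1].

### 2.2. Centering and independent entries

Let $U_p=-\log\det H_p-N\eta_p^2/t$.

**Proposition 2.6.** *If $\|A\|,\|H_p\|,|z|,t,1/t\le\Lambda$, then $0\le\mathbb E\Phi_p-U_p\le C(\Lambda)$. If moreover $\sqrt N(\eta_p^2+1-th_p)\to\infty$, then $\mathbb E\Phi_p=U_p+\frac12\mathbf 1_{\eta_p>0}+o(1)$.*

**Corollary 2.7.** *Let $A$ be independent of $B$, with i.i.d. entries distributed as $N^{-1/2}\chi$. Assume, as in [1], that $\mathbb E\chi=\mathbb E\chi^2=0$, $\mathbb E|\chi|^2=1$ and all moments of $\chi$ are finite. Center $L_N$ by its full expectation.*

*(i) At positive times, the joint Gaussian limit of [1, Theorem 2.2] holds for all test functions, with the covariance extended by continuity.*

*(ii) Let $T>0$. The conclusion of Theorem 2.3(i) holds for $|v|^2<1+T$, with $\kappa=1-|v|^2/(1+T)$. That of Theorem 2.3(ii) holds for $|v|^2=1+T$, with $\nu=-\bar v$.*

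Part (i) uses the theorem of [1] for smooth functions. Nothing else in this paper relies on it.

### 2.3. Proof ideas

As in [1], Gaussianity comes from a stochastic integral with an almost deterministic bracket. We use the exact martingale $\mathbb E[\Phi_p\mid\mathcal F_s]$, whose integrand is the conditional expectation of $(X_t-z)^{-1}$. This expectation is a weighted average of the matrices $R$ over an explicit random $\eta$ (Proposition 3.1). The derivation starts from the law of a null vector, in the spirit of the partial Schur computations of [13].

Until shortly before time $t$, we compute the bracket along characteristics, a method used for fluctuations in [14, 1]. The random characteristics that make the resolvent a martingale are taken from von Soosten and Warzel [15], and the two-resolvent flow from [4].

The remaining short interval contains the small singular values, which [1, 3, 4] decorrelate through Dyson Brownian motion. Here the exact formula produces a matrix supermartingale (Proposition 3.2). By Lieb's concavity theorem, the overlap between the relevant singular vectors at two points then decreases in expectation. It is therefore enough to bound it at one mesoscopic time.

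### 2.4. Outline

Section 3 deduces Theorem 2.1 from three propositions, which are proved in Sections 4 and 5. Section 6 proves the other results. The appendix collects deterministic facts about $K$.

### 2.5. Notations

We write $\ell=\log N$, $\|Z\|_2^2=\langle ZZ^*\rangle$, $\Re Z=(Z+Z^*)/2$ and $x_\pm=\max(\pm x,0)$. The operator norm is $\|Z\|$, and $(\mathcal F_s)$ is the filtration of $B$. Constants $C,c>0$ are absolute, except in Section 6, where they may depend on the fixed parameters.

## 3. Time correlations: proof of Theorem 2.1

### 3.1. The martingale and its bracket

Let $G$ have independent standard complex Gaussian entries, and let $\sigma>0$. Let $Y=\sum_iy_i\mathbf u_i\mathbf v_i^*$ be a singular value decomposition. With independent mean-one exponential variables $\mathsf e_j$, define
$$S(u)=\sigma\sum_j\frac{\mathsf e_j}{y_j^2+u},\qquad \mathsf u=\inf\{u\ge0:S(u)\le1\},\qquad\phi_i=\mathbb E\frac{\mathsf e_i}{y_i^2+\mathsf u}.$$
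Put $\phi=\sum\phi_i\mathbf u_i\mathbf u_i^*$ and $\tilde\phi=\sum\phi_i\mathbf v_i\mathbf v_i^*$. Directly from the definition,
$$0\le y_i^2\phi_i\le1,\qquad\sigma\operatorname{Tr}\phi=\mathbb E\min(1,S(0))\le\min\big(1,\sigma\operatorname{Tr}(YY^*)^{-1}\big).\tag{3.1}$$

**Proposition 3.1 (Exact subordination).** *For invertible $Y$ we have $\mathbb E(Y+\sqrt\sigma G)^{-1}=Y^*\phi$. For every $Y$,*
$$F_\sigma(Y):=\mathbb E\log|\det(Y+\sqrt\sigma G)|^2=\mathbb E\max_{u\ge0}\Big[\sum_j\mathsf e_j\log(y_j^2+u)-\frac u\sigma\Big].\tag{3.2}$$

Fix $p=(z,t)$. Almost surely $Y_s=X_s-z$ is invertible for all $s>0$, because its determinant is a conformal local martingale that is nonzero at each fixed positive time. For $0<s<t$, let $\phi^p_s$, $\tilde\phi^p_s$ and $\mathcal R_s^p=Y_s^*\phi_s^p$ correspond to $Y=Y_s$ and $\sigma=(t-s)/N$. By (3.1),
$$(t-s)\|\mathcal R^p_s\|_2^2\le(t-s)\langle\phi_s^p\rangle\le1.\tag{3.3}$$

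**Proposition 3.2 (Supermartingale).** *Let $k_s=1-(t-s)\langle\phi^p_s\rangle$. On $(0,t)$, the Itô drift of $(t-s)\phi_s^p$ is $-k_s(Y_sY_s^*)^{-1}$. Both $(t-s)\phi^p_s$ and $(t-s)\tilde\phi^p_s$ are supermartingales for the order of Hermitian matrices.*

The function $F_\sigma$ is smooth, with $\partial F_\sigma/\partial Y_{ij}=\mathbb E[(Y+\sqrt\sigma G)^{-1}]_{ji}$. So $\mathcal M_s^p=\mathbb E[\Phi_p\mid\mathcal F_s]$ satisfies $d\mathcal M^p_s=2\Re\operatorname{Tr}(\mathcal R_s^p\,dX_s)$ for $s<t$, and
$$\mathcal B(p,q):=[\mathcal M^p,\mathcal M^q]_\infty=2\Re\int_0^{t\wedge t'}\langle\mathcal R_s^p\mathcal R_s^{q*}\rangle\,ds.\tag{3.4}$$
Write $\varepsilon=\varepsilon_p\vee\varepsilon_q$, $\delta=\delta(p,q)$ and $x=\varepsilon/\delta$. We will prove that, whenever $\delta>0$,
$$\mathbb E|\mathcal B(p,q)-K(p,q)|\le C\ell^3\psi(x).\tag{3.5}$$
All these quantities are invariant under Brownian scaling. We therefore assume $t=1\le t'$, and we write $\tau=1-s$.

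Call a pair $(z,\omega)$ *admissible* if $N\omega^2\ge1/\varepsilon$ and $h_0:=h(A-z,\omega)\le1$. Its random and deterministic characteristics are
$$\dot\eta_s=-\eta_s\,h(X_s-z,\eta_s),\quad\eta_0=\omega,\qquad\qquad\bar\eta_s=\omega(1-sh_0)\ge\omega\tau.$$
A subscript $s$ on the objects in (2.1) means evaluation at $(X_s-z,\eta_s)$. Let $\mathfrak t$ be the first time at which $|\eta_s-\bar\eta_s|=\bar\eta_s/2$, and let $\Omega_s=\{\mathfrak t>s\}$. When several pairs are in use, $\Omega_s$ is the intersection of their events. For two pairs, put
$$\mathbf M_s=\mathbf M(\mathcal G_{1,s},\mathcal G_{2,s}),\qquad\overline{\mathbf M}_s=\mathbf M_0(1-s\mathbf M_0)^{-1}.$$

**Proposition 3.3 (Characteristics).** *Let $\varepsilon\in[1/N,1]$, $0<s<1$ and $\gamma:=\varepsilon\ell/\tau\le1$.*

*(i) For an admissible pair, $\mathbb P(\Omega_s^c)\le C\gamma$ and $\mathbb E[\tau h_s;\Omega_s]\le C$.*

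*(ii) For two admissible pairs, $\mathbb E[\tau\|\mathbf M_s-\overline{\mathbf M}_s\|;\Omega_s]\le C\gamma$.*

*(iii) Let $p=(z,t)$ be any point with $t\ge1$ and $\varepsilon_p\le\varepsilon$, and let $\omega_p=\eta_p\vee\sqrt{t/(N\varepsilon)}$. Then $(z,\omega_p)$ is admissible and $\mathbb E[\tau\langle|\phi_s^p-H_s|\rangle;\Omega_s]\le C\gamma^{1/2}$.*

We split (3.4) at $\tau=N^{-6}$ and at $\tau=\tau_0:=\delta x^{1/5}$.

### 3.2. Submicroscopic times

The $i$th column of $Y_s^{-1}$ has norm $1/d_i$, where $d_i$ is the distance from row $i$ of $Y_s$ to the span of the other rows. Given those rows, $d_i$ is the modulus of a shifted complex Gaussian of variance $s/N$. Hence $\mathbb E\,d_i^{-1}\le\sqrt{\pi N/s}$, and (3.1) gives
$$\mathbb E\,\tau\langle\phi_s^p\rangle\le\sum_i\mathbb E\min\Big(1,\frac{\tau}{Nd_i^2}\Big)\le N\sqrt{\pi\tau/s}.$$
By (3.3) and Cauchy–Schwarz, the range $\tau\le N^{-6}$ contributes at most $C/N\le Cx$ to (3.4), in $L^1$. The same bounds and scaling give, for every point $p$,
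$$\mathbb E\,\mathcal B(p,p)\le C\ell.\tag{3.6}$$

By Lemma A.1(i), $|K|\le2\log(4/\delta)\le C\ell+2(\log x)_+$. Together with (3.6), this proves (3.5) if $\ell^2x^{1/5}>1/4$. From now on we assume $\ell^2x^{1/5}\le1/4$. Then $\varepsilon\le\delta$ and $1/N\le\tau_0\le1/2$. At $s_0=1-\tau_0$, the value of $\gamma$ is $\gamma_0=\ell x^{4/5}\le x^{1/5}$.

### 3.3. Mesoscopic and macroscopic times

Use the pairs $(z,\omega_p)$ and $(w,\omega_q)$, and let $s\le s_0$. The matrices $\phi$ and $H$ are diagonal in the same basis, and $y_i^2\phi_i$ and $y_i^2/(y_i^2+\eta^2)$ lie in $[0,1]$. Therefore
$$\|\mathcal R-R\|_2^2\le\langle|\phi-H|\rangle,\qquad\|\phi^{1/2}-H^{1/2}\|_2^2\le\langle|\phi-H|\rangle.\tag{3.7}$$
By (3.3), (3.7) and Proposition 3.3(iii), replacing $\tau\langle\mathcal R^p_s\mathcal R_s^{q*}\rangle$ by $\tau\langle R_{1,s}R_{2,s}^*\rangle$ on $\Omega_s$ costs $C\gamma^{1/4}$ in $L^1$. Off $\Omega_s$ we use (3.3) and $\|\overline{\mathbf M}_s\|\le1/\tau$, which follows from $\|\mathbf M_0\|\le1$. With parts (i) and (ii) of the proposition, this gives
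$$\mathbb E\big|2\Re\langle\mathcal R_s^p\mathcal R_s^{q*}\rangle-\operatorname{Tr}\overline{\mathbf M}_s\big|\le C\gamma^{1/4}/\tau.$$
The integral of the right side over $[0,s_0]$ is at most $C\gamma_0^{1/4}$.

Next, $\int_0^1\operatorname{Tr}\overline{\mathbf M}_s\,ds=-\log\det(1-\mathbf M_0)$. Lemma A.1(iii) gives $\|\overline{\mathbf M}_s\|\le3/\delta$, so $[s_0,1]$ contributes at most $6\tau_0/\delta$ to this integral. On the segment from $1-\mathbf M_0$ to $1-\mathbf M(\mathcal G_p,\mathcal G_q)$, all inverses have norm at most $3/\delta$. By Lemma A.1(iv), the two log-determinants therefore differ by at most $C\sqrt x$. Altogether,
$$\mathbb E\Big|2\Re\int_0^{s_0}\langle\mathcal R^p_s\mathcal R_s^{q*}\rangle\,ds-K(p,q)\Big|\le C\ell x^{1/5}.\tag{3.8}$$

### 3.4. Microscopic times

Let $\theta_s=\tau\langle(\phi_s^p)^{1/2}(\phi_s^q)^{1/2}\rangle\in[0,1]$, and define $\tilde\theta_s$ in the same way from $\tilde\phi$. The singular values of $\mathcal R$ are $y_i\phi_i\le\phi_i^{1/2}$. Hence
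$$2|\langle\mathcal R^p_s\mathcal R_s^{q*}\rangle|\le\frac1N\sum_{i,j}\sqrt{\phi_i^p\phi_j^q}\,\Big(|\mathbf u_i^{p*}\mathbf u_j^q|^2+|\mathbf v_i^{p*}\mathbf v_j^q|^2\Big)=\frac{\theta_s+\tilde\theta_s}\tau.\tag{3.9}$$

Both $\tau\phi_s^p$ and $\tau\phi^q_s$ are supermartingales, by Proposition 3.2 and because $\tau/(t'-s)$ is nonincreasing. On positive matrices, $(P,Q)\mapsto\operatorname{Tr}P^{1/2}Q^{1/2}$ is jointly concave by Lieb's theorem [16]. It is increasing in each argument because the square root is operator monotone. Jensen's inequality gives
$$\mathbb E\theta_s\le\mathbb E\theta_{s_0},\qquad s_0\le s<1.\tag{3.10}$$

It remains to bound $\mathbb E\theta_{s_0}$. Let $n=\lceil3\log_2N\rceil$. The map $\omega\mapsto\bar\eta_{s_0}$ is continuous and increases to infinity on the admissible range. For each of our two pairs we may thus choose admissible $\omega^{(k)}\ge\omega$, $0\le k\le n$, with $\bar\eta^{(k)}_{s_0}=2^k\bar\eta_{s_0}$. The event $\Omega_{s_0}$ for all these pairs has probability at least $1-C\ell\gamma_0$. We work on this event, at time $s_0$.

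For $0\le y\le2^n\bar\eta$, the least $k$ with $y\le2^k\bar\eta$ satisfies
$$(y^2+\eta^2)^{-1/2}\le\frac{C\eta^{(k)}}{y^2+(\eta^{(k)})^2}.$$
For larger $y$ the left side is at most $1/N$, since $\bar\eta\ge N^{-3/2}$. Consequently
$$\langle H_1^{1/2}H_2^{1/2}\rangle\le C\sum_{k,l\le n}\beta^{(k,l)}+\frac{\sqrt{h_1}+\sqrt{h_2}}N,$$
where $\beta^{(k,l)}$ is the entry $\beta$ of $\mathbf M_{s_0}$ for the pairs $(z,\omega_1^{(k)})$ and $(w,\omega_2^{(l)})$. By Lemma A.1(iii) and Proposition 3.3(ii),
$$\mathbb E[\tau_0\beta^{(k,l)};\Omega_{s_0}]\le3\tau_0/\delta+C\gamma_0.$$
We pass from $H^{1/2}$ to $\phi^{1/2}$ by (3.7) and Proposition 3.3(iii), and obtain
$$\mathbb E\theta_{s_0}\le C\big(\ell\gamma_0+\gamma_0^{1/4}+\ell^2\tau_0/\delta+\ell^2\gamma_0+N^{-1}\big)\le C\ell^2x^{1/5}.$$
The same argument with $\tilde\beta$ applies to $\tilde\theta$. By (3.9) and (3.10), the range $N^{-6}\le\tau\le\tau_0$ contributes at most $C\ell^3x^{1/5}$ to (3.4), in $L^1$. With Section 3.2 and (3.8), this proves (3.5).

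### 3.5. Proof of Theorem 2.1

Finiteness of $\mathcal E(\mu)$ makes $\log(4/\delta)$ integrable, so $V\in[0,\infty)$ by Lemma A.1. By (3.6) and the stochastic Fubini theorem, $\mathcal M_s=\int(\mathcal M_s^p-\mathcal M_0^p)\,d\mu$ is a continuous $L^2$ martingale. Its terminal value is $\Phi(\mu)$ and its total bracket is $\mathcal B=\iint\mathcal B(p,q)\,d\mu\,d\mu$. Integrating (3.5) gives $\mathbb E|\mathcal B-V|\le C\mathcal E(\mu)$, which proves the variance estimate.

By the Dambis–Dubins–Schwarz theorem, on an enlarged space $\Phi(\mu)=\mathsf W_{\mathcal B}$, where $\mathsf W$ is a Brownian motion and $\mathcal B$ is a stopping time of the underlying filtration. Then $\mathsf W_V\sim\mathcal N(0,V)$ and $\mathbb E|\mathsf W_{\mathcal B}-\mathsf W_V|^2=\mathbb E|\mathcal B-V|$. ∎

## 4. The expected inverse

### 4.1. Proof of Proposition 3.1

By scaling and unitary invariance, take $\sigma=1$ and $Y=\operatorname{diag}(y_j)$ with all $y_j>0$. Let $X=Y+G$. Let $Z$ consist of its last $N-1$ rows, and let $\xi$ be a unit vector spanning $\ker Z$.

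The first column of $X^{-1}$ is $\xi/(y_1\xi_1+\mathsf g)$, where $\mathsf g$ is a standard complex Gaussian independent of $Z$. The other columns are similar, so $X^{-1}$ is integrable. Conjugation by diagonal unitaries shows that $\mathbb EX^{-1}$ is diagonal. Since $\mathbb E(w+\mathsf g)^{-1}=(1-e^{-|w|^2})/w$,
$$1-y_1\mathbb E(X^{-1})_{11}=\mathbb E\,e^{-y_1^2|\xi_1|^2}.\tag{4.1}$$

*The law of the null vector.* If $Z$ were centered, $\xi$ would be uniform up to phase, and given $\xi$ the restriction $Z|_{\xi^\perp}$ would have the Gaussian law weighted by $|\det|^2/(N-1)!$. Indeed, both descriptions are invariant under right multiplication by unitaries, and they give $ZZ^*$ the same Wishart law.

Now multiply by the likelihood ratio $\exp(2\Re\operatorname{Tr}Z_0^*Z-\operatorname{Tr}Z_0^*Z_0)$, where $Z_0=\mathbb EZ$. As $Z\xi=0$, the density of $\xi$ relative to the uniform law is
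$$\frac{e^{-|Z_0\xi|^2}}{(N-1)!}\,\mathbb E\big|\det(Z_0|_{\xi^\perp}+G')\big|^2,$$
with $G'$ standard Gaussian of size $N-1$. Distinct minors of $G'$ are orthogonal in $L^2$, and those of size $k$ have second moment $k!$. Expansion in minors and the Cauchy–Binet formula give
$$\mathbb E|\det(M+G')|^2=\int_0^\infty e^{-u}\det(M^*M+u)\,du.$$
Here $Z_0^*Z_0=\operatorname{diag}(a_j)$, with $a_1=0$ and $a_j=y_j^2$ for $j\ge2$. The compression of a positive definite matrix $P$ to $\xi^\perp$ has determinant $\det P\cdot\xi^*P^{-1}\xi$. Hence $(x_j)=(|\xi_j|^2)$ has the following density on the simplex, with respect to $dx_2\cdots dx_N$:
$$\int_0^\infty e^{-\sum_j(a_j+u)x_j}\Big[\prod_j(a_j+u)\cdot\sum_j\frac{x_j}{a_j+u}\Big]du.$$
The map $(x,u)\mapsto((a_j+u)x_j)_j$ is a bijection onto $(0,\infty)^N$, and the bracket is its Jacobian. Under the joint density of $(x,u)$ given by the integrand, the variables $\mathsf e_j=(a_j+u)x_j$ are therefore independent exponentials. In other words, $|\xi_1|^2$ has the law of $g(u')$, where
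$$g(u)=1-\sum_{j\ge2}\frac{\mathsf e_j}{y_j^2+u},\qquad u'g(u')=\mathsf e_1.$$

*Integration by parts.* Condition on $\mathsf e_2,\dots,\mathsf e_N$. Let $u_0=\inf\{u\ge0:g(u)\ge0\}$ and $\lambda(u)=(y_1^2+u)g(u)$. Since $u_0g(u_0)=0$,
$$\mathbb E\,e^{-y_1^2g(u')}=\int_{u_0}^\infty e^{-\lambda(u)}\,d(ug(u))=\int_{u_0}^\infty ug(u)\,e^{-\lambda(u)}\,d\lambda(u)=\mathbb E\frac{\mathsf e_1\mathsf u}{y_1^2+\mathsf u}.$$
The last equality holds because $\mathsf u>0$ exactly when $\mathsf e_1>\lambda(u_0)$, and then $\lambda(\mathsf u)=\mathsf e_1$. With (4.1) we get $\mathbb E(X^{-1})_{11}=y_1\phi_1$. The other indices are identical.

By what we just proved and the envelope theorem, both sides of (3.2) have derivative $\phi_i$ in $y_i^2$. For $Y=yI$ and $y\to\infty$, both are $N\log y^2+o(1)$. So they agree for invertible $Y$, and for all $Y$ by continuity. ∎

### 4.2. Proof of Proposition 3.2

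Write $Y^{-*}=(Y^*)^{-1}$, $\mathcal R=Y^*\phi$ and $\partial_{kl}=\partial/\partial Y_{kl}$. The process $\mathcal R_s=\mathbb E[(X_t-z)^{-1}\mid\mathcal F_s]$ is a martingale. The process $Y_s^{-*}$ is a local martingale, being antiholomorphic in $Y_s$. The drift of $\phi=Y^{-*}\mathcal R$ is thus the covariation of the two factors, which is
$$-\frac1NY^{-*}J\,ds,\qquad J_{lj}=\sum_k\partial_{kl}\phi_{kj}.$$

To find $J$, we compute the matrix $\big(\sum_k\partial_{kl}(\mathcal R^*)_{km}\big)_{l,m}$ in two ways. From $\mathcal R^*=\phi Y$, it equals $JY+\operatorname{Tr}\phi$. Differentiating the Gaussian density of $X=Y+\sqrt\sigma G$ shows that it also equals
$$\sigma^{-1}\mathbb E[(X-Y)^*X^{-*}]=\sigma^{-1}(1-Y^*\phi Y).$$
Therefore
$$\sigma Y^{-*}J=(1-\sigma\operatorname{Tr}\phi)(YY^*)^{-1}-\phi.$$
With $\sigma=(t-s)/N$, the drift of $(t-s)\phi_s$ is $-\phi-\sigma Y^{-*}J=-k_s(YY^*)^{-1}\le0$. The process is bounded by (3.3), so it is a supermartingale. Replacing $Y$ by $Y^*$ gives the claim for $\tilde\phi$. ∎

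## 5. Resolvents along characteristics: proof of Proposition 3.3

Let $m_s=\eta_sh_s=-\dot\eta_s$ and $d\mathcal Y=\operatorname{diag}(dX,dX^*)$. Itô's rules give
$$d\mathcal Y\,\mathcal G\,d\mathcal Y=\begin{pmatrix}0&m\\-m&0\end{pmatrix}ds.$$
This term cancels the motion of $\eta_s$ in (2.1), so
$$d\mathcal G_s=-\mathcal G_s\,d\mathcal Y\,\mathcal G_s.\tag{5.1}$$
We will use that $\|\mathcal G^{ab}\|\le1/\eta$ and $\|\mathcal G^{ab}\|_2^2\le h$, and that $\langle Z\,dX\rangle$ has quadratic variation $N^{-2}\|Z\|_2^2\,ds$. Note that $\gamma\le1$ implies $\log(1/\tau)\le\ell$.

### 5.1. One resolvent

By (5.1), $m=\langle\mathcal G^{12}\rangle$ is a local martingale, with
$$d[m]\le CN^{-2}\eta^{-2}h\,ds=-CN^{-2}\eta^{-3}d\eta.$$
As $\eta_{s\wedge\mathfrak t}\ge\omega\tau/2$, we get $\mathbb E|m_{s\wedge\mathfrak t}-m_0|\le C/(N\omega\tau)\le C\omega\varepsilon/\tau$. Set $\Xi_s=\int_0^s|m_{s'\wedge\mathfrak t}-m_0|\,ds'$. Then
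$$|\eta_{s\wedge\mathfrak t}-\bar\eta_{s\wedge\mathfrak t}|\le\Xi_s,\qquad\mathbb E\,\Xi_s\le C\gamma\omega\tau.\tag{5.2}$$
On $\Omega_s^c$ we have $\Xi_s\ge\bar\eta_{\mathfrak t}/2\ge\omega\tau/2$, so $\mathbb P(\Omega_s^c)\le C\gamma$.

Let $\bar h_s=m_0/\bar\eta_s=h_0/(1-sh_0)\le1/\tau$. On $\Omega_s$ we have $\tau|h_s-\bar h_s|\le2|m_s-m_0|/\omega+2\Xi_s/(\omega\tau)$. Hence
$$\mathbb E[\tau|h_s-\bar h_s|;\Omega_s]\le C\gamma,\tag{5.3}$$
which completes the proof of (i).

### 5.2. Two resolvents

Apply (5.1) to both factors of $\langle\mathcal G_1^{ab}\mathcal G_2^{ab*}\rangle$. The covariation is $\sum_c\mathbf M_{ac}\mathbf M_{cb}\,ds$. Each martingale term has the form $\langle Z\,dX\rangle$ or $\langle Z\,dX^*\rangle$, where $Z$ is a product of three blocks involving both resolvents. Thus
$$d\mathbf M=\mathbf M^2ds+d\mathbf N,\qquad d[\mathbf N]\le\frac{C(h_1+h_2)}{N^2\eta_1^2\eta_2^2}\,ds,$$
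where $[\mathbf N]$ is the total quadratic variation of the entries of the local martingale $\mathbf N$.

Since $d\overline{\mathbf M}=\overline{\mathbf M}^2ds$, the difference $\mathbf E=\mathbf M-\overline{\mathbf M}$ has drift $\mathbf M\mathbf E+\mathbf E\overline{\mathbf M}$. Lemma A.1(i) gives $\|\mathbf M\|\le(h_1+h_2)/2$ and $\|\overline{\mathbf M}\|\le1/\tau$. For the Frobenius norm, the drift of $|\mathbf E|^2$ is therefore at most $(h_1+h_2+2/\tau)|\mathbf E|^2ds+d[\mathbf N]$.

The weight $\mathsf w=\tau^2\eta_1\eta_2/(\omega_1\omega_2)$ satisfies $\dot{\mathsf w}=-(h_1+h_2+2/\tau)\mathsf w$. Let $\mathfrak t$ be the smaller of the two stopping times. Then
$$\mathbb E\big[(\mathsf w|\mathbf E|^2)_{s\wedge\mathfrak t}\big]\le\mathbb E\int_0^{s\wedge\mathfrak t}\mathsf w\,d[\mathbf N]\le C\varepsilon^2\,\mathbb E\int_0^{s\wedge\mathfrak t}(h_1+h_2)\,ds'\le C\varepsilon^2\ell.$$
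In the last step we used $\int_0^{s\wedge\mathfrak t}h=\log(\omega/\eta_{s\wedge\mathfrak t})\le\log(2/\tau)$. On $\Omega_s$ we have $\mathsf w_s\ge\tau^4/4$, and (ii) follows.

### 5.3. Comparison with the expected inverse

Admissibility in (iii) is immediate. Rescaling $t$ to $1$ replaces $s$ by $s/t$. This decreases $\gamma$, and it replaces the factor $\tau$ in (iii) by $t-s\ge\tau$. So we may assume $t=1$.

*Negative part.* With $\sigma=\tau/N$ and $Y=Y_s$, take the expectation over the $\mathsf e_j$ only:
$$\tau\langle(H_s-\phi_s)_+\rangle\le\mathbb E\big(S(\eta_s^2)-S(\mathsf u)\big)_+=\mathbb E\big(S(\eta_s^2)-1\big)_+\le(\tau h_s-1)_++\sigma(\operatorname{Tr}H_s^2)^{1/2}.$$
On $\Omega_s$ we have $\sigma^2\operatorname{Tr}H_s^2\le\tau^2h_s/(N\eta_s^2)\le4\gamma\tau h_s$. By (5.3),
$$\mathbb E[\tau\langle(H_s-\phi_s)_+\rangle;\Omega_s]\le C\gamma^{1/2}.\tag{5.4}$$

*Trace.* By Proposition 3.2, $k_s$ has drift $k_s\langle(Y_sY_s^*)^{-1}\rangle\ge k_sh_s$. Hence $k_s\eta_s$, stopped at $\mathfrak t$, is a bounded submartingale. By (3.1), $k$ extends continuously to $s=0$, and $k_0\ge1-h_p\ge1-h_0-\varepsilon$ by Lemma A.1(iv). On $\Omega_s^c$ we have $\eta_{\mathfrak t}\le3\Xi_s$. With (5.2) this gives
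$$\omega(1-h_0-\varepsilon)\le\mathbb E[k_{s\wedge\mathfrak t}\eta_{s\wedge\mathfrak t}]\le\bar\eta_s\mathbb Ek_s+3\mathbb E\,\Xi_s.$$
Divide by $\bar\eta_s$ and use $(1-h_0)/(1-sh_0)=1-\tau\bar h_s$. We obtain $\mathbb E\,\tau\langle\phi_s\rangle\le\tau\bar h_s+C\gamma$. By (i) and (5.3), it follows that $\mathbb E[\tau\langle\phi_s-H_s\rangle;\Omega_s]\le C\gamma$.

Since $|\phi-H|=(\phi-H)+2(H-\phi)_+$, this bound and (5.4) prove (iii). ∎

## 6. The limiting fields

Suppose $\|A\|$ is bounded and $p,q$ lie in a fixed compact set. Then $\|\mathcal G_p^{-1}\|$ and $\|\mathcal G_q^{-1}\|$ are bounded. The resolvent identity gives $|z-w|^2+|\eta_p-\eta_q|^2\le C\|\mathcal G_p-\mathcal G_q\|_2^2$, so by (A.1),
$$\delta(p,q)\ge c\big(|z-w|^2+|\eta_p-\eta_q|^2+(1-th_p)+(1-t'h_q)\big).\tag{6.1}$$
Put $a'=a/(4+4a)$. Then $\psi(x)\le Cx^{a'}$. For any function $k$, Hölder's inequality gives
$$\int|\Delta f|\,|k|^{-2a'}\le\|\Delta f\|_{L^{1+a}}\Big(\int_{\operatorname{supp}f}|k|^{-1/2}\Big)^{4a'}.\tag{6.2}$$
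By (1.1), a linear combination of centered linear statistics equals $\Phi(\mu)$, with $\mu$ a sum of measures $\frac1{4\pi}\Delta f\,dz$ placed at fixed times. By the Cramér–Wold device, it suffices in each case to bound $\mathcal E(\mu)$ and to identify $V$.

### 6.1. Proof of Theorem 2.2

We have $t^2\langle H_p^2\rangle\le t\|H_p\|$. So $\varepsilon_p\le CN^{-a/2}$ outside the set in (2.3), while $\varepsilon_p\le1$ everywhere. Hölder's inequality gives $\int|\Delta f_j|\,\varepsilon_{(z,t_j)}^{a'}\,dz\le CN^{-c}\mathsf n$. By (6.1) and (6.2) with $k(w)=z-w$, we get $\mathcal E(\mu)\le C\ell^3N^{-c}\mathsf n^2$. The bound on $V$ follows in the same way from $|K|\le C|z-w|^{-2a'}$. ∎

### 6.2. Proof of Theorem 2.3 in the bulk

Let $\zeta=w-z$, $b=\langle H_pH_q\rangle$ and $\tilde b=\langle\tilde H_p\tilde H_q\rangle$. Insert $Y_q=Y_p-\zeta$ in $\alpha=\langle H_pH_qY_qY_p^*\rangle=\langle\tilde H_pY_p^*Y_q\tilde H_q\rangle$. This gives, for all $p,q$,
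$$h_p-\bar\alpha=\eta_q^2b-\zeta\langle R_qH_p\rangle,\qquad h_q-\alpha=\eta_p^2\tilde b+\zeta\langle R_p\tilde H_q\rangle.\tag{6.3}$$
By the implicit function theorem, $u=\eta_p^2$ is smooth near $(v,T)$, with derivatives bounded uniformly in $N$. So is $D(p,q)$ on $\{t\le t'\}$.

*Time direction.* For $\zeta=0$, (6.3) gives $D=t^2\eta_q^2b\,(1/t-1/t')$. Hence $\partial_{t'}D=u\langle H^2\rangle$ at $q=p$.

*Space direction.* For $t'=t$, multiplying the two identities in (6.3) gives $D=t^2\zeta Q$, where
$$Q=\eta_q^2b\langle R_p\tilde H_q\rangle-\eta_p^2\tilde b\langle R_qH_p\rangle-\zeta\langle R_qH_p\rangle\langle R_p\tilde H_q\rangle.$$
Since $D$ is real, both $Q$ and $\partial_wQ$ vanish at $\zeta=0$. It remains to compute $\bar\partial Q$, where $\bar\partial=\partial_{\bar w}$.

Put $e=\langle RH\rangle=\langle R\tilde H\rangle$. Direct differentiation gives
$$\bar\partial H=H(Y-\bar\partial u)H,\qquad\bar\partial\tilde H=\tilde H(Y-\bar\partial u)\tilde H,\qquad\bar\partial R=-u\tilde HH-(\bar\partial u)RH.$$
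The constraint $\langle H\rangle=1/t$ yields $\bar\partial u=\bar e/\langle H^2\rangle$. At $\zeta=0$ we have $\bar\partial b=\bar\partial\tilde b=\frac12\bar\partial\langle H^2\rangle$. From $Y\tilde H^2Y^*=H-uH^2$ we get $\langle R\,\bar\partial\tilde H\rangle-\langle H\,\bar\partial R\rangle=\langle H\tilde H\rangle$. Therefore
$$\bar\partial Q=|e|^2+u\langle H^2\rangle\langle H\tilde H\rangle=\pi\varrho\langle H^2\rangle.$$

Now take $p=(v+rz,T+r^2t)$ and $q=(v+rw,T+r^2t')$. By Taylor's formula, uniformly on compact sets,
$$D=(1+O(r))\,r^2T^2\pi\varrho\langle H^2\rangle\big(|z-w|^2+\kappa_N|t-t'|\big).$$
Additive constants in $K$ do not affect (1.2), because $\int\Delta f=0$. So $V$ has the required limit. Finally, $\varepsilon_p\le C/N$ and $\delta\ge cr^2|z-w|^2$. By (6.2), $\mathcal E(\mu)\le C\ell^3(Nr^2)^{-a'}$, which tends to $0$ for $C_0$ large. ∎

### 6.3. Proof of Theorem 2.3 at the edge

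Near $(v,T)$, the equation $t\langle(YY^*+u)^{-1}\rangle=1$ has a small, possibly negative, solution $u_p$. It is smooth in $p$, uniformly in $N$, and $\eta_p^2=(u_p)_+$.

Take $p=(v+r(z-t)/\nu,\ T+2rt)$, define $q$ likewise from $(w,t')$, and let $t_p\le t_q$ be their time coordinates. Let $b_0=\langle H^2\rangle$ at $(A-v,0)$. The holomorphic spatial derivative of $h$ at $\eta=0$ is $\langle RH\rangle$. Hence, uniformly on compact sets,
$$Tb_0u_p=\frac{2r}T\Re z+o(r),\qquad1-t_ph_p=\frac{2r}T(\Re z)_-+o(r).\tag{6.4}$$
The first expansion also holds in $C^1$ with respect to $z$. By the second identity in (6.3), with $\zeta=r(w-z-t'+t)/\nu$,
$$\begin{aligned}1-t_p\alpha&=(1-t_ph_q)+t_p\eta_p^2\tilde b+t_p\zeta\langle R_p\tilde H_q\rangle\\&=\frac rT\big[2(\Re w)_-+2(t'-t)+2(\Re z)_++w-z-t'+t\big]+o(r)\\&=\frac rT\big[t'-t+|\Re z|+|\Re w|+i\Im(w-z)\big]+o(r).\end{aligned}$$
Also $t_p^2\beta\tilde\beta=4r^2T^{-2}(\Re z)_+(\Re w)_++o(r^2)$. Thus $-\log(T^2D/r^2)\to K_{\rm edge}$ for almost every $(z,w)$.

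To integrate this limit, let $k=(u_p-u_q)/r$. We have $|u_p|\le Cr$ and $1-t_ph_p\ge c(u_p)_-$, so (6.1) gives $\delta\ge crk^2$. By Lemma A.1(i), $ck^4\le D/r^2\le C$. The derivative of $k$ in $\Re w$ is bounded away from zero, so $\int|k|^{-1/2}dw\le C$ on compact sets. The kernels therefore converge in every $L^j_{\rm loc}$, $j<\infty$, and $V$ has the required limit.

Finally, $\varepsilon_p\le CN^{-1/2}$. By (6.2), $\mathcal E(\mu)\le C\ell^3(r\sqrt N)^{-a'}$, which tends to $0$ for $C_0$ large. ∎

### 6.4. Proof of Proposition 2.6

Use (3.2) with $Y=A-z$ and $\sigma=t/N$, and put $u_0=\eta_p^2$. The function being maximized is concave with derivative $(S-1)/\sigma$, and its mean at $u_0$ is $U_p$. Hence
$$\mathbb E\Phi_p-U_p=\frac Nt\Big(\int_0^{u_0}\mathbb E(1-S(u))_+\,du+\int_{u_0}^\infty\mathbb E(S(u)-1)_+\,du\Big)\ge0.$$
Let $\bar S=\mathbb ES$ and $u_1=(u_0-\frac1{2\Lambda})_+$. For $u\ge u_1$ we have $y_j^2+u\ge c(1+u)$, and
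$$\|S-\bar S\|_{L^4}\le\frac C{\sqrt N(1+u)},\qquad|\bar S-1|\ge c\min(1,|u-u_0|)+1-th_p.$$
Both integrands are at most $\mathbb E(|S-\bar S|-|\bar S-1|)_+$. By the fourth moment bound, the region $u\ge u_1$, $|u-u_0|\ge1$ contributes $O(1/N)$. So does the region $u<u_1$, because $(1-S)_+$ is increasing.

In the remaining region put $u=u_0+x/\sqrt N$. Then $\sqrt N$ times the integrand is at most
$$C\min\big(1,\ (|x|+\sqrt N(1-th_p))^{-3}\big).$$
This proves the uniform bound, and the limit $0$ when $\sqrt N(1-th_p)\to\infty$.

If $\sqrt Nu_0\to\infty$, pass to a subsequence along which $t$ converges and $\langle H_p^2\rangle\to b>0$. By Lindeberg's theorem, $\sqrt N(S(u)-1)$ converges in law to $t\sqrt b\,\mathsf Z-tbx$, with $\mathsf Z$ standard normal. By dominated convergence, the limit is $\int_{\mathbb R}\mathbb E(\sqrt b\,\mathsf Z-b|x|)_+\,dx=\mathbb E\mathsf Z_+^2=\frac12$. ∎

### 6.5. Proof of Corollary 2.7

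We use the global law and the absence of outliers for the Hermitization of $A-z$ [17, Theorem 2.1 and Corollary 2.3], in the following form. Fix a compact set of pairs $(z,\eta)$ with $\eta\ge0$, on which $\eta>0$ or $|z|>1$. Outside an event of probability $O(N^{-j})$ for every $j$, the norms $\|A\|$ and $\|H(A-z,\eta)\|$ are bounded on this set, and $h(A-z,\eta)$ is within $N^{-3/4}$ of its value for a circular element.

For a circular element, $\eta_p^2=t^2(1+t-|z|^2)_+/(1+t)^2$, and $h=1/(|z|^2-1)$ at $\eta=0$, $|z|>1$. So on the good event, $\|H_p\|\le C$ for all $p$ in a given compact set. Indeed, $\eta_p\ge c$ if $|z|\le1+c$, and $\|(A-z)^{-1}\|\le C$ otherwise. We add the condition $\max|A_{ij}|\le N^{-1/4}$ to the good event. Its complement is negligible in all estimates below, by (3.6), the bound $\|R_p\|_2^2\le1/t$, and
$$N\log t-N\le U_p\le\mathbb E[\Phi_p\mid A]\le N\log(\|A-z\|^2+t).$$

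*Fluctuations of $U$.* Let $g=U_p-U_q$ and $d=|p-q|+1/N$. We claim that
$$\operatorname{Var}g\le Cd^2.\tag{6.5}$$
By the triangle inequality we may take $d$ small. Since $U_p=\max_{u\ge0}[\log\det(YY^*+u)-Nu/t]$, we have $\partial g/\partial A_{ij}=\Gamma_{ji}$, where $\Gamma=R_p-R_q$.

On the good event, the defining equation shows that $\eta_p^2$ is Lipschitz in $p$. It also shows that $\eta_p^2$ changes by $O(|x|/N)$ when one entry of $A$ moves by $x$, with $|x|\le N^{-1/4}$. The matrix $R$ is a smooth function of $(Y,\eta^2)$ in operator norm. Hence $\|\Gamma\|\le Cd$, and such a move changes $\Gamma$ by $O(d|x|)$.

Let $A^{ij}$ be $A$ with its $(i,j)$ entry set to zero. Then
$$|g(A)-g(A^{ij})|\le2|A_{ij}|\,|\Gamma_{ji}(A^{ij})|+Cd|A_{ij}|^2,\qquad|\Gamma_{ji}(A^{ij})|\le|\Gamma_{ji}(A)|+Cd|A_{ij}|.$$
Since $A_{ij}$ and $A^{ij}$ are independent, the Efron–Stein inequality gives $\operatorname{Var}g\le C\mathbb E\|\Gamma\|_2^2+Cd^2$. This proves (6.5).

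*Part (i).* Let $f$ be supported in a fixed disk. Theorem 2.2 bounds the variance of $\operatorname{Tr}f(X_t)$ given $A$. Proposition 2.6, (6.5) and $\int\Delta f=0$ bound the variance of its conditional mean. Together they give $\operatorname{Var}L_N(f,t)\le C\|\Delta f\|_{L^{1+a}}^2$. Mollifying $f$ reduces (i) to smooth functions, which [1, Theorem 2.2] covers.

*Part (ii).* The hypotheses of Theorem 2.3 hold in probability. In the bulk, $A$ converges in $*$-moments to a circular element, so $\varrho\to1/(\pi(1+T))$ and $\kappa_N\to1-|v|^2/(1+T)$. At the edge, $Th=1+O(N^{-3/4})$ and $T^2\langle RH\rangle\to T^2\partial_v(|v|^2-1)^{-1}=-\bar v$. So the conditionally centered statistics have the stated limits.

It remains to show that the variance of the conditional mean tends to $0$. The part coming from $U_p$ has variance $O(r^2)$, by (6.5). The remainder $\mathbb E[\Phi_p\mid A]-U_p$ is bounded on the good event. By Proposition 2.6 and (6.4), it converges in probability, for almost every rescaled point $z$, to $\frac12$ in the bulk and to $\frac12\mathbf 1_{\Re z>0}$ at the edge. These limits are deterministic, so dominated convergence concludes the proof. ∎

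## Appendix A. The covariance kernel

**Lemma A.1.** *Let $p=(z,t)$, $q=(w,t')$, $s=t\wedge t'$ and $\delta=\delta(p,q)$.*

*(i) Any two matrices of the form (2.1) satisfy $\|\mathbf M(\mathcal G_1,\mathcal G_2)\|\le\sqrt{h_1h_2}$. Moreover, $\delta^2\le D\le4$ and*
$$2\delta=(1-sh_p)+(1-sh_q)+s\|\mathcal G_p-\mathcal G_q\|_2^2.\tag{A.1}$$

*(ii) If $\iint\log(4/\delta)\,d|\mu|\,d|\mu|<\infty$, then $\iint K\,d\mu\,d\mu\ge0$.*

*(iii) Let $s=1$, $\omega_1\ge\eta_p$, $\omega_2\ge\eta_q$ and $\mathbf M_0=\mathbf M(\mathcal G(A-z,\omega_1),\mathcal G(A-w,\omega_2))$. Then $\|\mathbf M_0\|\le1$, and $\Re(1-\lambda\mathbf M_0)\ge\delta/3$ for all $\lambda\in[0,1]$.*

*(iv) If $\varepsilon\ge\varepsilon_p$ and $\omega_p=\eta_p\vee\sqrt{t/(N\varepsilon)}$, then $t(h_p-h(A-z,\omega_p))\le\varepsilon$. If in (iii) we take $\omega_1=\omega_p$ and $\omega_2=\omega_q$, with $\varepsilon_p\vee\varepsilon_q\le\varepsilon\le\delta$, then $\|\mathbf M_0-\mathbf M(\mathcal G_p,\mathcal G_q)\|\le C\sqrt{\varepsilon\delta}$.*

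*Proof.* (i) We have $\|\mathbf M\|\le|\alpha|+\max(\beta,\tilde\beta)$ and $\|R\|_2^2+\|\eta H\|_2^2=h$, so the first claim follows from Cauchy–Schwarz. Identity (A.1) follows from $\|\mathcal G\|_2^2=h$ and $\langle\mathcal G_p\mathcal G_q^*\rangle=\Re\alpha+(\beta+\tilde\beta)/2$. The bounds on $D$ follow from $|1-s\alpha|-s(\beta\tilde\beta)^{1/2}\ge\delta\ge0$ and $s\|\mathbf M\|\le1$.

(ii) For $0<\lambda<1$,
$$-\log\det(1-\lambda s\mathbf M)=\sum_{k\ge1}\frac{\lambda^k}k\,(t\wedge t')^k\operatorname{Tr}\mathbf M^k.$$
Each entry of $\mathbf M$ is a Gram kernel in $(p,q)$, and $t\wedge t'$ is positive definite. By the Schur product theorem, so is the sum. The determinant lies in $[\delta^2/4,4]$, so we may let $\lambda\to1$ by dominated convergence.

(iii) Let primes denote evaluation at $\omega_1$ or $\omega_2$. The singular value decomposition gives
$$\|\mathcal G_p'-\mathcal G_p\|_2^2=(\omega_1-\eta_p)^2\langle H_pH_p'\rangle\le h_p-h_p',\tag{A.2}$$
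and likewise for $q$. The least eigenvalue $\delta'$ of $\Re(1-\mathbf M_0)$ is given by (A.1) with primes. By (A.2) and the triangle inequality, $\delta\le3\delta'$. As $\delta\le2$, we also have $1-\lambda+\lambda\delta'\ge\delta/3$. The norm bound follows from (i).

(iv) If $\omega_p>\eta_p$, then $t/(N\eta_p^2)>\varepsilon\ge\varepsilon_p$, which forces $t^2\langle H_p^2\rangle\le N\varepsilon^2$. Hence $t(h_p-h_p')\le t\omega_p^2\langle H_p^2\rangle\le\varepsilon$.

For scalars $H=(y^2+\eta^2)^{-1}$ and $H'=(y^2+\omega^2)^{-1}$ with $\omega\ge\eta$, we have
$$|yH'-yH|\,yH\le H-H',\qquad|\omega H'-\eta H|\,\eta H\le H-H'.$$
The second inequality follows from $\omega H'-\eta H=(\omega-\eta)(y^2-\omega\eta)HH'$. Thus each block of $E_p=\mathcal G_p'-\mathcal G_p$ satisfies $|\langle E_p^{ab}\mathcal G_p^{ab*}\rangle|\le\varepsilon$, and $\|E_p^{ab}\|_2^2\le2\varepsilon$ by (A.2). The same holds for $q$.

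The $(a,b)$ entry of $\mathbf M_0-\mathbf M(\mathcal G_p,\mathcal G_q)$ is
$$\langle E_p^{ab}\mathcal G_q^{ab*}\rangle+\langle\mathcal G_p^{ab}E_q^{ab*}\rangle+\langle E_p^{ab}E_q^{ab*}\rangle.$$
By (A.1), $\|\mathcal G_p^{ab}-\mathcal G_q^{ab}\|_2^2\le4\delta$. So this entry is $O(\varepsilon+\sqrt{\varepsilon\delta})$. ∎

## References

[1] P. Bourgade, G. Cipolloni, J. Huang, *Fluctuations for non-Hermitian dynamics*, arXiv:2409.02902.

[2] B. Rider, B. Virág, *The noise in the circular law and the Gaussian free field*, Int. Math. Res. Not. (2007).

[3] G. Cipolloni, L. Erdős, D. Schröder, *Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices*, Comm. Pure Appl. Math. 76 (2023).

[4] G. Cipolloni, L. Erdős, D. Schröder, *Mesoscopic central limit theorem for non-Hermitian random matrices*, arXiv:2210.12060.

[5] G. Cipolloni, L. Erdős, O. Kolupaiev, *The non-Hermitian minor process*, arXiv:2605.21265.

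[6] G. Cipolloni, L. Erdős, O. Kolupaiev, *The eigenvalues of i.i.d. matrices are hyperuniform*, arXiv:2602.17628.

[7] G. Cipolloni, B. Landon, *Gaussian multiplicative chaos for i.i.d. matrices*, arXiv:2605.29962.

[8] Y. V. Fyodorov, *Microscopic parametric correlations and spectral rigidity in the non-Hermitian threefold way*, arXiv:2609.13434.

[9] P. Śniady, *Random regularization of Brown spectral measure*, J. Funct. Anal. 193 (2002).

[10] P. Zhong, *Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra*, arXiv:2108.09844.

[11] C. Bordenave, M. Capitaine, *Outlier eigenvalues for deformed i.i.d. random matrices*, arXiv:1403.6001.

[12] W. Hachem, M. Kharouf, J. Najim, J. W. Silverstein, *A CLT for information-theoretic statistics of non-centered Gram random matrices*, arXiv:1107.0145.

[13] A. Maltsev, M. Osman, *Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries*, arXiv:2310.11429.

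[14] J. Huang, B. Landon, *Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general β and potentials*, Probab. Theory Related Fields 175 (2019).

[15] P. von Soosten, S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. 24 (2019).

[16] E. H. Lieb, *Convex trace functions and the Wigner–Yanase–Dyson conjecture*, Adv. Math. 11 (1973).

[17] L. Erdős, T. Krüger, D. Schröder, *Random matrices with slow correlation decay*, Forum Math. Sigma 7 (2019).
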